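\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the density bound for\\ product-free sets in the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ortega, Ru\'e and Serra showed that a strongly $k$-product-free subset of a
free group of finite rank has upper density at most $1/k$, when all word
lengths are given equal weight. We give a short, self-contained proof of
their theorem, based on the mean value property of the densities of the
translates of the set. The argument treats all $k$ at once and takes place in
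the group itself. It also applies to upper Banach density, and to random
walks on any countable semigroup.
\end{abstract}

\section{Introduction}

A set $S$ in a group or semigroup is \emph{product-free} if $xy \notin S$
whenever $x, y \in S$. The question of how large such a set can be in a finite
nonabelian group was raised by Babai and S\'os \cite{BS}, and Gowers
\cite{Gowers} related it to quasirandomness; Kedlaya \cite{Kedlaya} surveys
the subject.

Among infinite structures, the free semigroup was treated by Leader, Letzter,
Narayanan and Walters \cite{LLNW}, who showed that the largest possible
density is $1/2$. They conjectured the same bound for the free group, where
cancellation obstructs their method, and Ortega, Ru\'e and Serra \cite{ORS}
proved it for upper asymptotic density. The aim of this note is to give a
simpler proof.

Let $\F$ be the free group over a finite nonempty alphabet $\A$, with identity
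$e$. Write $|w|$ for the length of the reduced word of $w$, and $S(\ell)$ for
the set of elements of length $\ell$ in $S \subseteq \F$. For a finite
interval $I$ of positive integers, put
\[
  d_I(S) = \frac{1}{|I|} \sum_{\ell \in I} \frac{|S(\ell)|}{|\F(\ell)|}.
\]
The \emph{upper asymptotic density} and the \emph{upper Banach density} of $S$
are
\[
  \bar d(S) = \limsup_{n \to \infty} d_{\{1, \dots, n\}}(S)
  \qquad \text{and} \qquad
  d^*(S) = \limsup_{|I| \to \infty} d_I(S).
\]
The first is the density used in \cite{ORS}, and clearly
$\bar d(S) \leq d^*(S)$.

\begin{theorem}\label{thm:two}
Every product-free set $S \subseteq \F$ satisfies
$\bar d(S) \leq d^*(S) \leq 1/2$.
\end{theorem}

This is the case $k = 2$ of a more general statement. For $k \geq 2$, a set
$S$ is \emph{strongly $k$-product-free} if no product of at least $2$ and at
most $k$ elements of $S$, repetitions allowed, lies in $S$.

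\begin{theorem}\label{thm:main}
For $k \geq 2$, every strongly $k$-product-free set $S \subseteq \F$ satisfies
\[
  \bar d(S) \leq d^*(S) \leq \frac{1}{k}.
\]
\end{theorem}

The bound on $\bar d(S)$ is the main theorem of \cite{ORS}, whose authors also
anticipated the bound on $d^*(S)$. As they point out, equality holds for the
set of words in which a fixed generator has exponent sum $1$ modulo $k$.

We know of two earlier proofs. The one in \cite{ORS} reduces the problem to
subsemigroups without cancellation, passes to a pseudorandom piece of $S$ by a
density increment, and there constructs a large subset of $S$ with a unique
factorisation property. Illingworth, Michel and Scott \cite{IMS} obtain the
bound for Banach density as part of a stronger set of results. They work first
in the free semigroup, with sequences of prefix-free sets, and then adapt
their arguments to the group. We need none of these reductions or
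constructions. We choose $k$ elements of $S$, one after another, so as to get
$k$ disjoint translates of $S$ that each have almost the largest density a
translate can have.

Several ingredients come from earlier work. Packing disjoint translates is the
classical argument over the integers (see \L uczak and Schoen \cite{LS}), and
a version of it underlies \cite{LLNW, ORS, IMS}. Passing to a place where $S$
is almost as dense as possible is the idea of the density increment in
\cite{ORS}. In the free semigroup, the function $h$ and the number $H$ defined
below are the relative density and the sup density of \cite{IMS}, where the
diagonal argument and the averaging identity also appear. In the free group,
the mean value property of $h$ (Lemma~\ref{lem:mean}) is known from the theory
of stationary means; see Bj\"orklund \cite[Section~1.3]{Bjorklund}, who builds
on work of Furstenberg and Glasner. Our contribution is
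Proposition~\ref{prop:key}, which allows the greedy choice and follows from
that property in a few lines.

In Section~\ref{sec:reduction} we state Proposition~\ref{prop:key} and deduce
Theorem~\ref{thm:main} from it. The proposition is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:final} contains some final
remarks. There we check that the same proof gives the following result, which
we have not seen stated before.

\begin{theorem}\label{thm:walk}
Let $x_1, x_2, \dots$ be independent, identically distributed random elements
of a countable semigroup $G$. If $S \subseteq G$ is strongly $k$-product-free,
then
\[
  \limsup_{|I| \to \infty} \frac{1}{|I|} \sum_{\ell \in I}
  \Pr(x_1 \cdots x_\ell \in S) \leq \frac{1}{k}.
\]
\end{theorem}

Taking the $x_i$ to be uniform letters recovers the theorems of \cite{LLNW}
and \cite{ORS} on the free semigroup.

\section{Reduction to a statement about translates}\label{sec:reduction}

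Fix $S \subseteq \F$, and choose intervals $I_n$ with $|I_n| \to \infty$ and
$d_{I_n}(S) \to d^*(S)$. Let $\beta_\ell$ be a uniformly random element of
$\F(\ell)$, and let $\alpha_n$ be the random word obtained by choosing
$\ell \in I_n$ uniformly and then sampling $\beta_\ell$. Since $\F$ is
countable, a diagonal argument lets us pass to a subsequence along which
\begin{equation}\label{eq:h}
  h(g) = \lim_{n \to \infty} \Pr(g \alpha_n \in S)
\end{equation}
exists for every $g \in \F$. Thus $h(g)$ is the density of the translate
$g^{-1}S$, and $h(e) = d^*(S)$. Put
\[
  H = \sup_{g \in \F} h(g).
\]
The key fact is that any element can be sent to a near-maximum of $h$ by
multiplying it on the left by an element of $S$. This does not require $S$ to
be product-free.

\begin{proposition}\label{prop:key}
Suppose that $H > 0$. For every $g \in \F$ and $\varepsilon > 0$ there is an
$s \in S$ with $h(sg) > H - \varepsilon$.
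\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition
\ref{prop:key}]
As $d^*(S) \leq H$, we may assume that $H > 0$. Fix $\varepsilon > 0$ and set
$g_0 = e$. By the proposition, we can successively choose
$s_1, \dots, s_k \in S$ so that the elements $g_i = s_i g_{i-1}$ satisfy
$h(g_i) > H - \varepsilon$ for $1 \leq i \leq k$.

If $1 \leq i < j \leq k$ and $g_i \alpha_n \in S$, then
\[
  g_j \alpha_n = s_j \cdots s_{i+1} \, (g_i \alpha_n)
\]
is a product of $j - i + 1 \in \{2, \dots, k\}$ elements of $S$, and so it is
not in $S$. Hence the $k$ events $\{g_i \alpha_n \in S\}$ are pairwise
disjoint. Adding their probabilities and letting $n \to \infty$ gives
\[
  k(H - \varepsilon) \leq h(g_1) + \dots + h(g_k) \leq 1.
\]
Since $\varepsilon$ was arbitrary, $d^*(S) \leq H \leq 1/k$.
\end{proof}

\section{Proof of the statement about translates}\label{sec:proof}

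We first show that $h$ equals its average over every sphere.

\begin{lemma}\label{lem:mean}
For all $g \in \F$ and $\ell \geq 0$ we have $\E\, h(g \beta_\ell) = h(g)$.
\end{lemma}

\begin{proof}
Let $x$ be a uniformly random letter of $\A \cup \A^{-1}$, independent of
everything else, and let $\ell \geq 1$. When $\beta_\ell$ is multiplied by $x$
on either side, cancellation occurs with probability $p = 1/(2|\A|)$.
Conditioned on cancellation the product is uniform in $\F(\ell - 1)$, and
otherwise it is uniform in $\F(\ell + 1)$. So every bounded
$f \colon \F \to \mathbb{R}$ satisfies
\begin{equation}\label{eq:step}
  \E f(x \beta_\ell) = \E f(\beta_\ell x)
  = p \, \E f(\beta_{\ell-1}) + (1-p) \, \E f(\beta_{\ell+1}).
\end{equation}
Writing $a_\ell = \Pr(g \beta_\ell \in S)$, we get from \eqref{eq:step} that
\[
  \Pr(g x \alpha_n \in S) - \Pr(g \alpha_n \in S)
  = \frac{1}{|I_n|} \sum_{\ell \in I_n}
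  \bigl( p (a_{\ell-1} - a_\ell) + (1-p)(a_{\ell+1} - a_\ell) \bigr).
\]
The sum telescopes, so the right-hand side has absolute value at most
$1/|I_n|$. Letting $n \to \infty$, we obtain $\E\, h(gx) = h(g)$ for every
$g \in \F$.

Now put $b_\ell = \E\, h(g \beta_\ell)$, so that $b_0 = b_1 = h(g)$. For
$\ell \geq 1$, the identity just proved, applied at $g\beta_\ell$, and
\eqref{eq:step} give
\[
  b_\ell = \E\, h(g \beta_\ell x) = p \, b_{\ell-1} + (1-p) \, b_{\ell+1}.
\]
As $p < 1$, induction shows that $b_\ell = h(g)$ for all $\ell$.
\end{proof}

If the proposition failed, the lemma would keep $h$ uniformly below $H$ on
$S$, and a second use of the lemma would spread this deficit to the whole
group.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose that $h(sg) \leq H - \varepsilon$ for all $s \in S$. Let $m = |g|$ and
$\delta = \varepsilon \Pr(\beta_m = g) > 0$. Since $H - h$ is nonnegative,
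Lemma~\ref{lem:mean} shows that every $s \in S$ satisfies
\[
  H - h(s) = \E \bigl[ H - h(s \beta_m) \bigr]
  \geq \Pr(\beta_m = g) \bigl( H - h(sg) \bigr) \geq \delta.
\]
In other words,
\[
  h + \delta \, \mathbf{1}_S \leq H \qquad \text{on all of } \F.
\]
Given $u \in \F$, evaluate this inequality at $u \alpha_n$ and take
expectations. By Lemma~\ref{lem:mean} we have $\E\, h(u \alpha_n) = h(u)$, so
\[
  h(u) + \delta \Pr(u \alpha_n \in S) \leq H.
\]
Letting $n \to \infty$ gives $(1 + \delta) h(u) \leq H$. Taking the supremum
over $u$, we find that $(1 + \delta) H \leq H$, which is impossible because
$H > 0$.
\end{proof}

\section{Final remarks}\label{sec:final}

The structure of the free group was used only to justify \eqref{eq:step} and
to find an $m$ with $\Pr(\beta_m = g) > 0$. This is why the argument extends
to random walks.

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Adjoin an identity $e$ to $G$, and set $\beta_0 = e$ and
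$\beta_\ell = x_1 \cdots x_\ell$. The elements that some $\beta_\ell$ takes
with positive probability form a countable monoid. Use this monoid in place of
$\F$, replace $S$ by its intersection with it, and choose the intervals $I_n$
to attain the upper limit in the statement. Section~\ref{sec:reduction} uses
only countability and associativity, so it applies as written. If $x$ is an
independent copy of $x_1$, then \eqref{eq:step} holds with $p = 0$, and
Lemma~\ref{lem:mean} follows as before, with bounded convergence justifying
the limit $n \to \infty$. In the proof of Proposition~\ref{prop:key}, take $m$
to be any integer with $\Pr(\beta_m = g) > 0$.
\end{proof}

Lemma~\ref{lem:mean} also confirms that the example from \cite{ORS} is
extremal. Let $\varphi(g) \in \mathbb{Z}/k\mathbb{Z}$ be the exponent sum in
$g$ of a fixed generator, and let $S = \varphi^{-1}(1)$, which is strongly
$k$-product-free. Define $h$ by \eqref{eq:h} along a subsequence of the
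intervals $\{1, \dots, n\}$ that attains $\bar d(S)$; the lemma needs only
that $|I_n| \to \infty$. Then $h = \eta \circ \varphi$ for a function $\eta$
on $\mathbb{Z}/k\mathbb{Z}$ whose values add up to $1$. The case $\ell = 1$ of
the lemma reads $2\eta(j) = \eta(j-1) + \eta(j+1)$. Looking at a maximum of
$\eta$, we see that $\eta$ is constant, so $\bar d(S) = h(e) = 1/k$.

Finally, suppose that only products of exactly $k$ elements of $S$ are
forbidden. The optimal bound is then $1/\rho(k)$, where $\rho(k)$ is the least
positive integer not dividing $k - 1$. This was conjectured in \cite{ORS} and
proved in \cite{IMS}, and we have not reproved it here.
Proposition~\ref{prop:key} still applies to such sets, but the translates it
produces need not be disjoint. It would be interesting to know whether it
leads to a short proof of that theorem as well.

\end{document}
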